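\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mtheorem}{Theorem}
\newtheorem{mproposition}[mtheorem]{Proposition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}
\def\G{\widetilde{\Gamma}}

\title[Minimal foliations on open manifolds]
{Existence of minimal codimension one foliations on open manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{57R30; 37E35; 37E05.}
\keywords{Foliation, Open manifold, Minimality, Nonorientable surface, Interval exchange transformation}

\begin{document}

\begin{abstract}
A foliation is minimal when every leaf is dense. We prove that every connected noncompact manifold of dimension at least two carries a smooth minimal foliation of codimension one, with exactly eleven exceptions. These are the sphere, the projective plane and the Klein bottle with one, two or three punctures, and the nonorientable surface of genus three with one or two punctures.
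\end{abstract}

\maketitle

\section{Introduction}

Which manifolds carry a codimension one foliation whose leaves are all dense? Such foliations are called \emph{minimal}. For closed manifolds the answer is known except in dimension three. The torus is the only closed surface with this property. In dimension at least four, G. Meigniez~\cite{meigniez} answered a question of Lawson by showing that it suffices for the Euler characteristic to vanish.

For open manifolds the known results are partial. G. Hector~\cite{hector} built a minimal foliation of $\R^3$. On surfaces, most of the work concerns orientable foliations, that is, flows. J. C. Beni\`ere~\cite{beniere} found a minimal flow on every open orientable surface which is not planar. J. G. Esp\'in Buend\'ia, D. Peralta-Salas and G. Soler L\'opez~\cite{eps} did the same for open nonorientable surfaces of finite genus at least four, and for one nonorientable surface of infinite genus.

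A foliation need not be orientable, and this changes the answer. For instance, the sphere with four punctures has no minimal flow, but an irrational foliation of the torus projects to a minimal foliation on it. A. Gabard~\cite{gabard} studied the weaker requirement of one dense leaf. He showed that it can be met on every open surface whose fundamental group has finite rank at least four. As far as we know, the open manifolds with a minimal foliation have not been determined, even in dimension two. We determine them here.

We write $N_g$ for the closed nonorientable surface of genus $g$. The surfaces $S_{0,k}$ and $N_{g,k}$ are the sphere and $N_g$ with $k$ points removed.

\begin{mtheorem}\label{T:surfaces}
The eleven surfaces
\[
S_{0,k},\quad N_{1,k},\quad N_{2,k}\quad (1\leq k\leq 3),\qquad N_{3,1},\qquad N_{3,2}
\]
carry no smooth minimal foliation. Every other open surface carries a real analytic minimal foliation.
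\end{mtheorem}

\begin{mtheorem}\label{T:higher}
Every open manifold of dimension at least three carries a smooth, transversely oriented, minimal foliation of codimension one.
\end{mtheorem}

Thus closed $3$-manifolds are the only manifolds for which our opening question remains unanswered.

Theorem~\ref{T:higher} is a short consequence of a local construction from~\cite{meigniez}, and the main work lies in Theorem~\ref{T:surfaces}. Its exceptions are not explained by a lack of recurrence. The surface $N_{1,3}$ has pseudo-Anosov homeomorphisms~\cite{ay}, while $N_{2,3}$ and $N_{3,2}$ have foliations with a dense leaf by Gabard's result. The obstruction is the following.

\begin{mproposition}\label{P:main}
Let $M$ be an open nonorientable surface of finite type with a smooth minimal foliation which is not orientable. Then $\chi(M)\leq -3$, and $M$ is neither $N_{2,3}$ nor $N_{3,2}$.
\end{mproposition}

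To prove it we describe the foliation by an involution of a circle, obtained from a one-sided closed transversal. On $N_{2,3}$ and $N_{3,2}$ this involution has a rigid form. We show that it always yields a new transversal, shorter by an amount that does not decrease when the step is repeated. This cannot go on forever.

For existence, the surfaces of small genus are treated with pseudo-Anosov foliations, and those of infinite genus with an infinite sequence of gluings. The latter foliations are orientable, so they also give the minimal flows conjectured in~\cite{eps}.

Section~\ref{S:prelim} collects some facts on ends, coverings and Cantor sets. Section~\ref{S:transversals} introduces the involution of a one-sided transversal, and Proposition~\ref{P:main} is proved in Section~\ref{S:induced}. The minimal foliations on surfaces are built in Section~\ref{S:building}. Section~\ref{S:proofs} contains the proofs of Theorems~\ref{T:surfaces} and~\ref{T:higher}.

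\section{Preliminary results: ends, coverings and Cantor sets}\label{S:prelim}

Unless boundary is mentioned, manifolds are connected, Hausdorff, second countable and without boundary. \emph{Open} means noncompact and \emph{smooth} means $C^\infty$. Homeomorphic surfaces are analytically diffeomorphic, so we only need to identify surfaces up to homeomorphism.

Let $E$ be the space of ends of an open surface. It is compact, metrizable and totally disconnected. The nonplanar ends and the nonorientable ends form closed subsets $E'\supset E''$. We use the classification of surfaces in the following form~\cite{richards}.

\begin{theorem}[Ker\'ekj\'art\'o, Richards]\label{T:KR}
\leavevmode
\begin{enumerate}
\item Let $M$ be an open surface of finite genus, and $\Sigma$ the closed surface with the same genus and orientability. Then $M\cong\Sigma\setminus Z$ for every $Z\subset\Sigma$ homeomorphic to $E$.
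\item Two surfaces of infinite genus, both orientable or both with $E''\neq\emptyset$, are homeomorphic if their triples $(E,E',E'')$ are.
\item A nonorientable surface with $E''=\emptyset$ is the connected sum of an orientable surface with $N_1$ or $N_2$.
\end{enumerate}
\end{theorem}

We also recall Freudenthal's description of the ends. Suppose that a surface $S$ is open and dense in a compact, Hausdorff, locally connected space $\widehat S$. If $\widehat S\setminus S$ is totally disconnected and separates no connected open subset of $\widehat S$, then it is the space of ends of $S$.

\begin{lemma}\label{L:cover}
If the closure of every leaf of a foliation has nonempty interior, the foliation is minimal. The lift of a minimal foliation to a connected finite regular covering is minimal.
\end{lemma}

\begin{proof}
Let $V$ be the interior of the closure of a leaf. The frontier of $V$ is closed, saturated and nowhere dense. It therefore contains no leaf, so it is empty and $V$ is the whole manifold. For the second claim, the finitely many deck translates of the closure of a lifted leaf cover the manifold. Hence this closure has nonempty interior.
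\end{proof}

The next lemma creates ends by deleting a Cantor set which meets each leaf at most once. This device is due to Beni\`ere, and is also used in~\cite{eps}. We obtain the Cantor set from Mycielski's theorem~\cite{mycielski}: if $Y$ is a Polish space without isolated points, $R\subset Y\times Y$ is meagre, and $U_1,U_2,\dots$ are nonempty open sets, then there are Cantor sets $Z_j\subset U_j$ such that no pair of distinct points of $\bigcup_jZ_j$ lies in $R$.

\begin{lemma}\label{L:cantor}
Let $\Sigma$ be a closed surface, $P=\{p_1,\dots,p_s\}\subset\Sigma$ with $s\geq1$, and $\F$ an analytic foliation of $\Sigma\setminus P$. Assume that every leaf contains a dense half-leaf, and that only finitely many leaves contain a half-leaf which is not dense. Then every open surface $M$ with the genus and orientability of $\Sigma$, and with at least $s$ ends, has an analytic minimal foliation.
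\end{lemma}

\begin{proof}
Let $R$ consist of the pairs of points of $\Sigma\setminus P$ on a common leaf, together with the pairs having an entry on one of the exceptional leaves. It is a countable union of compact sets of measure zero, so it is meagre. Choose pairwise disjoint discs $U_{ij}\subset\Sigma\setminus P$ converging to $p_i$ as $j\to\infty$. Take Cantor sets $Z_{ij}\subset U_{ij}$ from Mycielski's theorem. Each $Z_i=\{p_i\}\cup\bigcup_jZ_{ij}$ is again a Cantor set.

Split the space of ends of $M$ into $s$ nonempty open and closed sets. Embed the $i$-th one in $Z_i$ so that the image contains $p_i$, which is possible because Cantor sets are homogeneous. If $Z$ is the union of the images, then $M\cong\Sigma\setminus Z$. The set $Z$ misses the exceptional leaves and meets every other leaf at most once. So every leaf of $\F$ restricted to $\Sigma\setminus Z$ contains a dense half-leaf.
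\end{proof}

\section{One-sided transversals and circle involutions}\label{S:transversals}

In this section and the next, $M=\Sigma\setminus P$ is nonorientable, with $\Sigma$ closed and $P$ finite and nonempty. We fix a smooth minimal foliation $\F$ of $M$ which is not orientable.

\begin{lemma}\label{L:onesided}
There is a one-sided simple closed curve transverse to $\F$.
\end{lemma}

\begin{proof}
Let $\varepsilon:\pi_1(M)\to\{\pm1\}^2$ record the effect of a loop on the orientation of the leaves and on the transverse orientation. The product of the two coordinates is the orientation character of $M$. Neither $\F$ nor $M$ is orientable. So the image of $\varepsilon$ contains an element with first coordinate $-1$ and an element with different coordinates. It follows that it contains $g=(-1,1)$.

On the covering defined by $\ker\varepsilon$, the lifted foliation is transversely oriented, and minimal by Lemma~\ref{L:cover}. The points that can be reached from a given point $x$ by positively transverse paths form a nonempty open saturated set. Hence $gx$ can be reached. Projecting such a path gives an immersed closed transversal along which the orientation of $M$ is reversed.

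Put this curve in general position, and resolve each double point in the way that keeps it transverse to $\F$. The result is an embedded $1$-manifold in the same class of $H_1(M;\Z/2)$. One of its components must be one-sided.
\end{proof}

\subsection{Definitions}

Let $\Gamma$ be a one-sided simple closed transversal. Let $\G$ be the set of pairs formed by a point of $\Gamma$ and a direction along the leaf at that point. As $\Gamma$ is one-sided, $\G$ is a circle. Reversing the direction defines an involution $\tau$ of $\G$.

Given $v\in\G$, follow the half-leaf issuing from $v$. If it does not meet $\Gamma$ again, we say that $v$ is \emph{lost}. Otherwise $\iota(v)$ is the first point of return, with the direction pointing back along the segment just travelled. The map $\iota$ is a smooth involution, without fixed points, of the open set of points which are not lost.

A lost half-leaf has no limit point in $M$. Indeed, a nonempty limit set would be closed and saturated, hence all of $M$, and the half-leaf would cross $\Gamma$ again. So a lost half-leaf converges to a point of $P$. A leaf which is lost in both directions is a closed subset of $M$, and is not dense. Thus every leaf carries at most one lost point. Since there are no compact leaves either, we obtain
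\begin{equation}\label{E:star}
\text{$v$ and $\tau(v)$ are never both lost,}\qquad\text{and}\qquad\iota(v)\neq\tau(v).
\end{equation}

\subsection{The structure of the involution}

\begin{lemma}\label{L:structure}
Let $m=-\chi(M)$.
\begin{enumerate}
\item There are exactly $2m$ lost points, and $m\geq1$. They cut $\G$ into open arcs which $\iota$ exchanges in pairs.
\item Let $K$ be the union of a thin M\"obius band around $\Gamma$ and $m$ closed bands of leaf segments, one for each pair of arcs. Then $M$ is homeomorphic to the interior of $K$.
\item There is a continuous coordinate $\G=\R/2L\Z$ in which $\tau(v)=v+L$ and $\iota$ is an isometry on each arc.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A dense leaf meets each open arc of $\Gamma$ infinitely often, and it carries at most one lost point. Hence no arc of $\G$ consists of lost points.

Suppose that there are infinitely many lost points. Then infinitely many lost half-leaves converge to the same point of $P$. They are disjoint arcs in the compact surface obtained by cutting $\Sigma$ along $\Gamma$. So two of them, together with an arc $J\subset\G$, bound a disc with no point of $P$ inside. A half-leaf issuing from the interior of $J$ cannot cross these two half-leaves. Nor can it return to $J$, because a leaf segment and a transversal arc cannot bound a foliated disc. Thus all of $J$ is lost, a contradiction.

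There is at least one lost point, since otherwise $M$ would be compact. No arc is mapped to itself by $\iota$, as $\iota$ has no fixed point. So there are $2m'$ arcs and $2m'$ lost points for some $m'\geq1$. The set $M\setminus\Gamma$ is the disjoint union of $m'$ open bands and $2m'$ open half-leaves. The Euler characteristic with compact supports is additive, whence $\chi(M)=m'-2m'$ and $m'=m$.

(2) We have $\chi(K)=-m=\chi(M)$. Every boundary circle of $K$ is crossed by a lost half-leaf, which then stays outside $K$. So the closure of each component of $M\setminus K$ has both a boundary circle and a puncture. Its Euler characteristic is at most $0$, with equality only for a punctured disc. These characteristics add up to $0$, so all the components are punctured discs.

(3) Let $T=\tau\iota$, so that $T^{-1}=\iota\tau=\tau T\tau$. Every point has an infinite forward or backward $T$-orbit, without repetitions. Let $\mu_0$ be a weak limit of the empirical measures of an infinite forward orbit. Given $N$, every point has an open neighbourhood with $N$ pairwise disjoint consecutive images, forward or backward. Such a neighbourhood has measure at most $1/N$. Hence $\mu_0$ has no atoms. As $T$ is continuous off a finite set, $\mu_0$ is $T$-invariant.

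The measure $\mu=\mu_0+\tau_*\mu_0$ is then invariant under $\tau$ and $\iota$. Its support contains all the points of $\G$ carried by some leaf, so it is all of $\G$. Take $\mu$ as arc length.
\end{proof}

Suppose that two adjacent arcs are exchanged by $\iota$. Together with their common endpoint they form an open interval, which we call a \emph{block}. Its \emph{radius} is the length of either arc. The block is a \emph{fold} if $\iota$ acts on it as the reflection in its centre. It is a \emph{crosscap} if $\iota$ exchanges its halves by translations.

\begin{lemma}\label{L:form}
We have $m\geq3$. If $m=3$, the six arcs form three blocks, and $M\cong N_{4-k,k+1}$, where $k$ is the number of folds.
\end{lemma}

\begin{proof}
If $m$ consecutive arcs belong to $m$ different pairs, their total length is $L$. Their extreme endpoints are then antipodal lost points, which contradicts~\eqref{E:star}. This excludes $m=1$ and $m=2$.

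Let $m=3$, and label the arcs by their pairs. No three consecutive letters of the resulting cyclic word are distinct. Suppose that the two occurrences of a letter $x$ are not adjacent. Then each of them lies between two equal letters, and the word is $yxyzxz$. This contains $xyz$, which is forbidden. So the word is $xxyyzz$.

Finally, attaching the band of a fold to the M\"obius band adds a boundary component, and attaching the band of a crosscap raises the genus by one. The last claim follows from Lemma~\ref{L:structure}(2).
\end{proof}

\section{Induced involutions and proof of Proposition~\ref{P:main}}\label{S:induced}

\subsection{Inducing on a crosscap}

Let $C=(u,u+2c)$ be a crosscap. Its band consists of leaf segments $\ell_t$, $0<t<c$, joining $u+t$ to $u+c+t$. Let $\lambda$ be the lost half-leaf issuing from $u+c$. Close to $\Gamma$, one side of $\lambda$ is bordered by the final parts of the $\ell_t$ with $t$ near $0$. The other side is bordered by the initial parts of the $\ell_t$ with $t$ near $c$. Hence there is a simple closed transversal $\Gamma'$, disjoint from $\Gamma$, which crosses $\lambda$ and each $\ell_t$ exactly once. This is the transversal that renormalizes the nonorientable Arnoux--Yoccoz foliations in~\cite{strenner}.

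Label a direction at a point of $\Gamma'$ by the point of $C$ towards which it leads. The direction leading to infinity along $\lambda$ receives the label $u\equiv u+2c$. This identifies $\G'$ with $C$ closed up into a circle, so $\Gamma'$ is one-sided. In the inherited coordinate, $L'=c$ and $\tau'$ is the rotation by $c$. Moreover, $\iota'(v)$ is the first point of the sequence
\begin{equation}\label{E:induced}
\tau v,\quad \tau\iota\tau v,\quad \tau\iota\tau\iota\tau v,\quad\dots
\end{equation}
which lies in $C$. If the sequence first reaches a lost point outside $C$, then $v$ is lost for $\Gamma'$. In particular, the inherited coordinate has the properties in Lemma~\ref{L:structure}(3).

Assume $m=3$. The \emph{itinerary} of $v$ is the list of the blocks in which $\iota$ is applied in~\eqref{E:induced}. It is constant on each arc of $\G'$, and exchanged arcs have reversed itineraries. The map $\iota'$ reverses orientation at $v$ exactly when the itinerary has an odd number of folds. By Lemma~\ref{L:form}, $\G'$ consists again of three blocks, with the same number of folds as $\G$.

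\subsection{Proof of Proposition~\ref{P:main}}

Lemmas~\ref{L:onesided} and~\ref{L:form} give $\chi(M)\leq-3$. On $N_{3,2}$ every one-sided closed transversal has exactly one fold, and on $N_{2,3}$ it has exactly two. We exclude these cases in turn.

\medskip
\noindent\emph{Case 1: one fold.} Let $h$ be the radius of the fold, and $a\geq b$ the radii of the crosscaps. Put $s=a+b$ and $d=a-b$, so that $L=h+s$. After translating and possibly reversing the coordinate, the fold and the crosscaps are
\[
H=(-h,h),\qquad A=(L-s,L+d)=(h,h+2a),\qquad B=(L+d,L+s).
\]
The centre of $B$ is $L+a$. By~\eqref{E:star}, $d\neq0$, and $h$ is different from $d$, $a$ and $s$. If $s<h$, then $L/2\in H$ and $\iota(L/2)=\tau(L/2)$, against~\eqref{E:star}. So $h<s$. We induce on $A$.

Suppose first that $d<h$. For $0<|y|<d$, the point $L-y$ has itinerary $(H)$. Next, choose $y\in(d,h)$ with $y<a$ and $y+b>h$. If $a>h$, any $y$ slightly larger than $d$ will do. If $a<h$, take $y$ slightly smaller than $a$. For $v=L-y\in A$, the sequence~\eqref{E:induced} is
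\[
-y\in H,\qquad L+y\in B,\qquad y+b\in(h,s)\subset A.
\]
So $v$ has itinerary $(H,B)$. We have found two different pairs of arcs on which $\iota'$ reverses orientation. This is impossible, because $\G'$ has only one fold.

Hence $d>h$. Then $\tau(H)\subset A$, and $\iota'$ acts on $\tau(H)$ as the reflection in $L$. The centre and the endpoints of $\tau(H)$ are lost for $\Gamma'$. So $\tau(H)$ is the fold of $\G'$, and
\[
h'=h,\qquad L'=a<L-h.
\]
The same argument applies to $\Gamma'$ and can be repeated indefinitely. The lengths would eventually be negative, which is absurd.

\medskip
\noindent\emph{Case 2: two folds.} Let $c$ be the radius of the crosscap, and $h_1\geq h_2$ the radii of the folds. Put $s=h_1+h_2$ and $d=h_1-h_2$, so that $L=c+s$. We may assume that the blocks are
\[
C=(-c,c),\qquad H_1=(L-s,L+d),\qquad H_2=(L+d,L+s).
\]
By~\eqref{E:star}, $d\neq0$, and $c$ is different from $d$ and $s$. If $d>c$, then $H_1$ is longer than $L$. It then contains two antipodal points exchanged by $\iota$, against~\eqref{E:star}. So $0<d<c$.

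We induce on $C$, and claim that the radii of the two folds of $\G'$ also differ by $d$. Since $L'=c<L-d$, the claim gives a contradiction as in Case~1.

If $s<c$, the folds of $\G'$ are $\tau(H_1)$ and $\tau(H_2)$, and the claim holds. Assume that $c<s$. The point $d$ is lost for $\Gamma'$. It cuts $C$ into $Y=(-c,d)$ and $X=(d,c)$, with $\tau(Y)\subset H_1$ and $\tau(X)\subset H_2$.

Represent the point $L+t$ of $H_1$ by $t\in(-s,d)$, and represent $H_2$ by the interval $(d-L,-c)$. On these two intervals $\iota$ acts as
\[
r_1(t)=d-s-t\qquad\text{and}\qquad r_2(t)=d-L-c-t,
\]
respectively, and $r_2r_1(t)=t-2c$. On their overlap $(-s,-c)$, the map $\tau$ passes from one fold to the other without changing $t$. It sends the remaining parts, $Y$ and $X-L$, into $C$.

Thus, starting from $v\in Y$, one applies $r_1$ and $r_2$ alternately until $r_1$ lands in $Y$ or $r_2$ lands in $X-L$. The intervals
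\[
X-L=(d-s-c,-s)\qquad\text{and}\qquad r_1(Y)=(-s,d-s+c)
\]
are adjacent, with total length $2c$. Apart from finitely many $v\in Y$, there are therefore two possibilities:
\begin{itemize}
\item $v-2cj\in r_1(Y)$ for some $j\geq0$. Then $\iota'(v)=r_1(v-2cj)\in Y$, and $\iota'$ reverses orientation at $v$.
\item $v-2cj\in X-L$ for some $j\geq0$. Then $\iota'(v)\in X$, and $\iota'$ preserves orientation at $v$.
\end{itemize}
The same description holds with the roles of $X$ and $Y$ exchanged. So each fold of $\G'$ lies in $X$ or in $Y$, and the crosscap has one arc in each.

Suppose that both folds lie in $Y$. Any two of the three blocks are adjacent, so the folds fill an interval $I\subset Y$. All but finitely many points of $I$ are of the first kind. The translates of $r_1(Y)$ by $2c\Z$ are separated by translates of $X-L$, so $I$ lies in a single translate. But then $\iota'$ is a single reflection on $I$, whereas the two folds have different centres. In the same way, the folds cannot both lie in $X$.

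Hence each of $X$ and $Y$ consists of one fold and one arc of the crosscap. The lengths of the folds differ by $|Y|-|X|=2d$. This proves the claim and the proposition. \qed

\section{Building minimal foliations on surfaces}\label{S:building}

\subsection{Surfaces of small genus}

We allow pseudo-Anosov homeomorphisms to have $1$-prongs, and we count punctures among their singular points. Off these points, an invariant foliation is analytic. No leaf joins two singular points, and every half-leaf which does not converge to a singular point is dense; see~\cite[Expos\'e~9]{flp}, applied on a suitable branched covering. So the hypotheses of Lemma~\ref{L:cantor} hold.

\begin{proposition}\label{P:small}
The sphere, $N_1$ and $N_2$ have pseudo-Anosov homeomorphisms with at most four singular points. The surface $N_3$ has one with three singular points.
\end{proposition}

\begin{proof}
On the sphere, take the quotient of a hyperbolic automorphism of the torus by $\pm1$.

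Arnoux and Yoccoz~\cite{ay} constructed a pseudo-Anosov homeomorphism of $N_{1,3}$. If $p_i$ are the numbers of prongs, the Euler--Poincar\'e formula reads $\sum(2-p_i)=2$. Each of the three punctures contributes at most $1$, and any other singular point contributes at most $-1$. So there are at most four singular points, and at least two of them are $1$-prongs.

Take a double covering of $N_1$ branched at two of these $1$-prongs. It is a Klein bottle, and a power of the homeomorphism lifts to it. The two branch points become regular, so at most four singular points remain.

For $N_3$ we use Penner's construction~\cite[Section~4]{penner}. Consider two-sided simple closed curves which are pairwise in minimal position, and whose complementary regions are discs or once-punctured discs. Assume that their neighbourhoods can be oriented so that the orientations disagree at every crossing. Then the product of the corresponding Dehn twists is pseudo-Anosov. Its singular points lie in the complementary regions, a region with $2p$ sides giving $p$ prongs; see also~\cite[Section~2]{ls}.

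Draw two round circles $\alpha,\beta$ on the sphere, crossing at two points. Let $R_1$ be the region inside both, $R_2$ the region inside $\alpha$ only, $R_3$ the region inside $\beta$ only, and $R_4$ the outer region. Add a crosscap in $R_1$, join $R_2$ to $R_3$ by a tube, and puncture $R_4$. The result is $N_{3,1}$.

Let $\gamma$ cross $\alpha$ from $R_3$ into $R_1$, pass once through the crosscap, cross $\beta$ into $R_2$, and return through the tube. We attach the tube so that $\gamma$ is two-sided. Give the neighbourhood of $\alpha$ the orientation of the sphere, and that of $\beta$ the opposite one. Orient the neighbourhood of $\gamma$ so that it disagrees with $\alpha$. After the passage through the crosscap it disagrees with $\beta$ too.

The curve $\gamma$ cuts the M\"obius band $R_1$ into a hexagon, and the annulus formed by $R_2$, $R_3$ and the tube into an octagon. The only other region is the punctured bigon $R_4$. So Penner's construction applies, and gives three singular points, with $1$, $3$ and $4$ prongs.
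\end{proof}

\subsection{The construction in infinite genus}\label{S:infinite}

Let $M$ have infinite genus, with ends $E\supset E'\supset E''$. We glue the horizontal sides of two disjoint rectangles
\[
X^-=[0,1]\times[0,\tfrac12],\qquad X^+=[0,1]\times[\tfrac12,1],
\]
foliated by vertical segments. The gluing of the two middle sides will produce the topology of $M$. The gluing of the top to the bottom will make the leaves dense. It is done in infinitely many steps, in intervals shrinking to a point; compare the infinite interval exchange of~\cite[Section~4]{eps}. Boundary points which are not glued are deleted.

A \emph{switch} from $(p,q)$ to $(p',q')$ is given by two \emph{break points} $z\in(p,q)$ and $z'\in(p',q')$. It maps $(p,z)$ onto $(z',q')$, and $(z,q)$ onto $(p',z')$, by increasing affine maps.

\medskip
\noindent\emph{The middle sides.} Choose a countable dense set $D\subset E'$ such that $D\cap E''$ is dense in $E''$. Let $\mathcal C\subset[\frac14,\frac34]$ be a Cantor set containing $e_0=\frac34$. The left endpoints of the components of $(0,1)\setminus\mathcal C$ which lie in $\mathcal C$ form a countable dense subset of $\mathcal C$. Any two countable dense subsets of a Cantor set correspond under a homeomorphism, with one prescribed pair of points. We may thus assume that $E\subset\mathcal C$, that $e_0\in D$, and that every $e\in D$ is such a left endpoint.

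For $e\in D$, choose a sequence $x_0>x_1>\cdots$ converging to $e$. Here $x_0$ is the midpoint of the gap to the right of $e$, except that $x_0=1$ when $e=e_0$. Glue each $(x_{i+1},x_i)$ to its copy on the other middle side by a switch. If $e\in E''$ and $i$ is odd, use the reflection of the interval instead.

If $M$ is nonorientable and $E''=\emptyset$, let $j\in\{1,2\}$ be such that $M$ is the connected sum of an orientable surface with $N_j$. In this case glue also the first $j$ of the intervals $(0,\frac1{16})$ and $(\frac1{16},\frac18)$ by reflections. Outside $E$ and the closures of all the intervals used so far, glue by the identity.

\medskip
\noindent\emph{The top and the bottom.} Let $U_0,U_1,\dots$ be a basis of nonempty open sets for the interiors of $X^\pm$. At stage $k$, an open interval $A_k$ of the bottom side and an open interval $B_k$ of the top side are still free. We regard them as the boundary of the surface built so far. Leaves are oriented upwards, so they can start only in $A_k$ and end only in $B_k$. A leaf that does both is a \emph{crossing leaf}. We maintain two properties:
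\begin{enumerate}
\item[(a)] every leaf starts in $A_k$ or ends in $B_k$;
\item[(b)] the extremities of the crossing leaves form open dense subsets of $A_k$ and $B_k$.
\end{enumerate}
Both hold at stage $0$, when $A_0$ and $B_0$ are the whole open sides.

By (a) and (b), the crossing leaves fill a dense set. So there is a compact interval in $A_k$ whose leaves are all crossing leaves and meet $U_k$. We take it and its image in $B_k$ shorter than $2^{-k}$. Parametrize both intervals by $[0,7]$, so that each of these leaves has the same parameter at its two extremities. Put
\[
A_{k+1}=(0,3),\quad J=(5,6)\quad\text{in }A_k,\qquad
I=(1,2),\quad B_{k+1}=(4,7)\quad\text{in }B_k.
\]
The complement of $\overline{A_{k+1}}\cup\overline J$ in $A_k$ consists of three open intervals. So does the complement of $\overline I\cup\overline{B_{k+1}}$ in $B_k$. We call these six intervals \emph{outer}.

Cut each of $I$ and $J$ into three intervals. Using switches, glue the three parts of $I$ to the outer intervals of $A_k$, and the outer intervals of $B_k$ to the three parts of $J$. By (b), the six break points in the outer intervals can be chosen on six different crossing leaves, none of which has an integer parameter.

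Let us check (a) at stage $k+1$. Let $\ell$ be a leaf of stage $k$. If $\ell$ starts in $\overline J$, it ends in $B_{k+1}$. If it starts at a glued point of an outer interval, it is preceded by a leaf which ends in $I$, and hence starts in $A_{k+1}$. Thus the new leaf containing $\ell$ satisfies (a) whenever $\ell$ starts at a point other than $0$, $3$ or a break point of an outer interval.

Symmetrically, the new leaf satisfies (a) whenever $\ell$ ends at a point other than $4$, $7$ or a break point of an outer interval. All the excluded points lie on crossing leaves. By our choice, no leaf has excluded points at both extremities. This proves (a).

A new leaf starting in $A_{k+1}$ runs through at most three old leaves. It reaches $B_{k+1}$ unless it meets one of finitely many deleted points, or an old leaf which is not a crossing leaf. This happens only for a nowhere dense set of starting points. The same holds backwards from $B_{k+1}$, which proves (b). Note also that, by (a), every leaf of stage $k+1$ meets $U_k$.

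The intervals $A_k$ and $B_k$ shrink to two points, which we delete. Let $S$ be the surface obtained after all the gluings. They are affine, so $S$ carries an oriented analytic foliation. Every leaf of $S$ contains a leaf of each stage, and so meets every $U_k$. Hence the foliation is minimal.

\subsection{Computation of the ends of the surface $S$}

\begin{proposition}\label{P:infinite}
The surface $S$ is homeomorphic to $M$.
\end{proposition}

\begin{proof}
Write $x^\pm$ for the point of abscissa $x$ on the middle side of $X^\pm$. We divide the deleted points into compact sets $\Delta_e$, $e\in E$. The set $\Delta_e$ contains $e^\pm$. If $e\in D$, it also contains the endpoints and break points of the intervals $(x_{i+1},x_i)$ attached to $e$. All the remaining deleted points, including the vertical sides, are put in $\Delta_{e_0}$.

Let $\widehat S$ be the quotient of $X^-\sqcup X^+$ obtained by making the gluings and collapsing each $\Delta_e$ to a point. For each $\delta>0$, only finitely many of the $\Delta_e$ have width greater than $\delta$. Every limit of glued pairs is either a glued pair or a pair in a single $\Delta_e$. So the equivalence relation is closed. Hence $\widehat S$ is compact, Hausdorff and locally connected, and $\widehat S\setminus S$ is homeomorphic to $E$.

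Let $V\subset\widehat S$ be open and connected, and let $f$ be a locally constant function on $V\cap S$. The deleted points lie on the boundaries of the rectangles. So $f$ extends to a locally constant function on the preimage of $V$ in $X^-\sqcup X^+$. We show that this extension is constant on each $\Delta_e$ in the preimage.

For a switch as above, continuity gives
\[
f(p)=f(z')=f(q),\qquad f(p')=f(z)=f(q').
\]
For a reflection of $(p,q)$, it gives $f(p^\pm)=f(q^\mp)$. Also $f(e^-)=f(e^+)$, because glued pairs accumulate at $(e^-,e^+)$. If $e\in D$, then $f(x_i^\pm)=f(e^\pm)$ for large $i$, and then for all $i$ by descending induction.

For $e=e_0$, this includes the right vertical sides. The top and the bottom are each tiled by intervals glued by switches, and these accumulate at a single point. So the same value is taken at all their deleted points. It is then taken on the left vertical sides, and on the endpoints of the $j$ extra reflections.

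Thus $f$ descends to $V$ and is constant. By Freudenthal's description, $E$ is the space of ends of $S$.

Every neighbourhood of a point $e\in D$ contains two half-discs, around $e^-$ and $e^+$, joined by infinitely many bands. The two bands of a switch and any further unreflected band give two closed curves which cross once. So $e$ is nonplanar. If $e\in D\cap E''$, a reflected band and an unreflected one give a one-sided curve. So $e$ is then nonorientable. Taking closures, all ends in $E'$ are nonplanar and all ends in $E''$ are nonorientable.

Assume now that there are no extra reflections. Near an end outside $E'$, all the gluings are the identity, so this end is planar. Near an end outside $E''$, all of them preserve the orientation of the rectangles, so this end is orientable. If $E''=\emptyset$, then $S$ is orientable for the same reason. Theorem~\ref{T:KR} gives $S\cong M$.

Finally, consider the region $0<x\leq\frac3{16}$, $\frac14\leq y\leq\frac34$. Without extra reflections it is a half-plane. With $j$ of them it is a nonorientable surface with one end, one boundary line and the homotopy type of $j$ circles, that is, a half-plane with $j$ crosscaps. So the extra reflections amount to a connected sum with $N_j$, and again $S\cong M$.
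\end{proof}

\section{Proofs of Theorems~\ref{T:surfaces} and~\ref{T:higher}}\label{S:proofs}

\subsection{Proof of Theorem~\ref{T:surfaces}}

Suppose that one of the eleven surfaces has a smooth minimal foliation $\F$. Flows on the sphere, the projective plane and the Klein bottle have no nontrivial recurrent orbits~\cite[Section~2.2]{abz}. No nonorientable surface of genus three has a smooth minimal flow~\cite[Appendix~A]{eps}. Hence $\F$ is not orientable.

If the surface is $S_{0,k}$, consider the double covering which orients $\F$. It is branched over a positive even number of the punctures, hence over exactly two. So it is planar. By Lemma~\ref{L:cover} it carries a minimal flow, which is impossible. The other eight surfaces are nonorientable. Six of them have Euler characteristic at least $-2$, and the remaining two are $N_{2,3}$ and $N_{3,2}$. All eight are excluded by Proposition~\ref{P:main}.

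Now let $M$ be any other open surface. If its genus is infinite, use Section~\ref{S:infinite} and Proposition~\ref{P:infinite}. If $M$ is orientable of finite positive genus, or nonorientable of finite genus at least four, it has an analytic minimal flow by~\cite[Theorem~1]{eps}. In the remaining cases, $M$ is a subsurface of the sphere, $N_1$ or $N_2$ with at least four ends, or it is nonorientable of genus three with at least three ends. These cases follow from Proposition~\ref{P:small} and Lemma~\ref{L:cantor}. \qed

\subsection{Proof of Theorem~\ref{T:higher}}

We use the following plug, taken from~\cite[Section~2.1]{meigniez}. Its construction is recalled in Appendix~\ref{A:plug}.

\begin{lemma}[Meigniez]\label{L:plug}
Let $n\geq3$ and $N=D^{n-1}\times[-1,1]$. The complement of four interior points of $N$ has a smooth, transversely oriented foliation which is horizontal near $\partial N$. Every leaf meets $\partial N$, and every leaf meeting $\partial D^{n-1}\times(-\frac12,\frac12)$ has a closure with nonempty interior.
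\end{lemma}

Let $M$ be open, of dimension $n\geq3$. There is a submersion $M\to\R$~\cite{phillips}. Let $\F_0$ be the foliation that it defines. Choose a locally finite family of compact transversal arcs whose interiors meet every leaf. Since $n\geq3$, we may take them pairwise disjoint. Thicken them to a locally finite family of disjoint foliated boxes $D^{n-1}\times[-1,1]$. We parametrize these so that every leaf meets the part $D^{n-1}\times(-\frac12,\frac12)$ of some box.

Insert the plug in each box. This gives a foliation $\F_1$ of $M\setminus Y$, where $Y$ is closed and discrete. A leaf of $\F_0$ has dimension at least two, so it stays connected when its discs inside the boxes are removed. Every leaf of $\F_1$ contains one of these perforated leaves. It therefore meets $\partial D^{n-1}\times(-\frac12,\frac12)$ in some box. By Lemmas~\ref{L:plug} and~\ref{L:cover}, $\F_1$ is minimal.

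Exhaust $M$ by compact sets whose complements have no relatively compact component. From each $y\in Y$, draw a properly embedded ray which avoids the largest of these sets not containing $y$. The rays form a locally finite family. By general position, we may assume that they are disjoint and have only isolated tangencies with $\F_1$. Let $R$ be their union.

A closed tubular neighbourhood of a ray is a half-space. Deleting the ray does not change its diffeomorphism type relative to the boundary. Hence $M\setminus R$ is diffeomorphic to $M$. Each leaf of $\F_1$ meets $R$ in a closed countable set, so the rest of the leaf is connected and still dense. The restriction of $\F_1$ to $M\setminus R$ is the required foliation. \qed

\appendix

\section{Proof of Lemma~\ref{L:plug}}\label{A:plug}

Modify the height function in the interior of $N$ by creating two cancelling pairs of Morse critical points of indices $1$ and $2$. Arrange that the critical values of index $1$ lie in $(-1,-\frac12)$ and those of index $2$ lie in $(\frac12,1)$. Call the new function $t$. Each level of $t$, with its critical points removed, is connected and meets $\partial N$. Moreover, $t^{-1}[-\frac12,\frac12]=W\times[-\frac12,\frac12]$, where $W$ is the connected sum of $D^{n-1}$ with two copies of $S^1\times S^{n-2}$.

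Choose a closed $1$-form $\eta$ on $W$ which vanishes near $\partial W$ and has $1$ and $\sqrt2$ among its periods. Choose a smooth function $\varphi:\R\to\R$ which is positive on $(-\frac12,\frac12)$ and zero elsewhere. On $W\times[-\frac12,\frac12]$, replace the levels of $t$ by the foliation $dt=\varphi(t)\eta$. It matches the levels of $t$ smoothly along the boundary of this product.

In the coordinate $\sigma=\int dt/\varphi(t)$, the foliation of $W\times(-\frac12,\frac12)$ becomes the foliation $d\sigma=\eta$ of $W\times\R$. Its leaves cover $W$, so they meet $\partial N$. They are dense in $W\times\R$, because the periods of $\eta$ are dense in $\R$. \qed

\end{document}
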